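# Depinning of dopants from quantized vortices in mixed ³He-⁴He drops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within a sharp-interface model, we determine exactly the energy of a ⁴He-coated dopant on the axis of a vortex whose core is filled with ³He. The dopant+vortex complex, which density functional calculations found to be bound for $N_4=500$ and $N_3\le100$ [R. Mayol *et al.*, Phys. Rev. Lett. **87**, 145301 (2001)], does not remain bound at all compositions. The binding weakens strictly as the ³He chemical potential rises, and it changes sign if and only if the dopant radius is below a critical value, about 5.5 Å. For a dopant of the size of Xe, the axial complex is unbound in ³He-rich drops with $N_4\ge5600$. A weak binding survives off the axis, and we bound it from both sides. We also give a depinning criterion for diffuse interfaces.

---

Foreign atoms are the main probe of superfluidity in helium nanodroplets [1]. Vortices, in particular, have been imaged through the Xe atoms that they capture [2], so the binding of a dopant to a vortex is of direct experimental interest. In pure ⁴He drops, density functional theory gives about 5 K for Xe [3]. Mayol *et al.* [4] asked whether ³He, which collects in the vortex core, can reverse the sign of this energy. For $N_4=500$ and $N_3\le100$ they found a reduced binding, but no reversal.

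With more ³He the core becomes several times wider, both in the bulk [5] and in drops [6]. The latter calculations did not include dopants. The effect of ³He on ions trapped by vortices has long been studied [7]. The usual estimate of the trapping energy, however, counts only the flow energy displaced by the impurity [8], and always gives attraction. To our knowledge, the question of Ref. [4] has remained open for larger amounts of ³He.

Here we answer it in a capillary model that can be solved exactly. We show that: i) on a long vortex line, ³He always weakens the binding, and destroys it if the dopant is smaller than a critical size; ii) the sign reversal also occurs in finite drops, with an explicit bound in terms of $N_4$; iii) the dopant then remains weakly bound in a state that breaks axial symmetry.

We treat the two liquids as incompressible, with densities $\rho_4$ and $\rho_3$. The dopant is a ball $D$ of radius $b$. Let $\Omega\supset D$ be the region occupied by the superfluid and the dopant, and $\tilde\Omega\supset\Omega$ the whole drop, so that $|\Omega\setminus D|=N_4/\rho_4$ and $|\tilde\Omega\setminus\Omega|=N_3/\rho_3$. With the Feynman-Onsager velocity field, the energy is

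$$E=\sigma A(\Omega)+\sigma_3A(\tilde\Omega)+\varepsilon\int_{\Omega\setminus D}\frac{d^3x}{r^2},\qquad \varepsilon=\frac{\hbar^2\rho_4}{2m_4}.\tag{1}$$

Here $A$ is the surface area, $r$ is the distance from the vortex axis, and $\sigma$ and $\sigma_3$ are the tensions of the ³He-⁴He interface and of the ³He free surface. Any part of the dopant that faces ³He counts as interface, which expresses its coating by ⁴He.

As in Ref. [4], we impose axial symmetry with the dopant on the axis, and study

$$\delta_X(N_3)=(E_{X+V}-E_X)-(E_V-E_0).\tag{2}$$

The subscripts $X$ and $V$ indicate a dopant and a vortex, and $E_0$ refers to a drop with neither. The complex is bound if $\delta_X<0$.

For numerical values we take $\sigma=0.016$ K Å⁻², $\sigma_3=0.113$ K Å⁻², $\rho_4=0.021836$ Å⁻³ and $\varepsilon=0.1323$ K Å⁻¹ [6]. The natural length is $a_0=\varepsilon/\sigma=8.27$ Å. We represent Xe by $b=0.425a_0\simeq3.5$ Å, roughly the range of its repulsive core.

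Two configurations are elementary. Without a vortex, the interfaces are spheres. The second is a long, straight vortex, for which it is convenient to use the grand potential

$$G[\Omega]=\sigma A(\Omega)-P|\Omega|+\varepsilon\int_{\Omega\setminus D}\frac{d^3x}{r^2}.\tag{3}$$

We write $G_0$ for the same functional with no dopant. The parameter $P\ge0$ is the pressure of the distant superfluid minus that of the ³He in the core. It vanishes at saturation and grows as the ³He chemical potential is lowered.

A cylindrical core of radius $r$ costs $2\pi W(r)$ per unit length, up to a constant, where $W=\sigma r+Pr^2/2-\varepsilon\ln r$ [9]. The optimal radius $a$ satisfies $\varepsilon/a^2=\sigma/a+P$, so that $a=a_0$ at saturation. We set $\Lambda=\{r>a\}$ and define

$$q(r)=r-\frac{W(r)-W(a)}{\sigma}.\tag{4}$$

Then $q\le r$, $q(a)=a$, and $\sigma q'=\varepsilon/r-Pr$ is positive for $r<a$. Configurations of the long line are taken to agree with $\Lambda$ outside an arbitrarily large box. A dopant far from the line does not change $G$, so $\delta_X$ is the infimum of $G[\Omega]-G_0[\Lambda]$.

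For any shape of $\Omega$ and any position of the dopant, one has

$$G[\Omega]-G_0[\Lambda]\ge-\int_D\omega\,d^3x,\qquad \omega=\min\Big\{\frac{\varepsilon}{a^2}e^{a/a_0},\frac{\varepsilon}{r^2}\Big\}.\tag{5}$$

We prove this by the standard calibration method. Define $\eta(r)$ by $\sigma r\eta=\int_0^r(\omega-P)s\,ds$ for $r\le a$, and $\eta=1$ for $r\ge a$. The constant in $\omega$ makes $\eta$ continuous. It is proportional to $r$ where $\omega$ is constant and equals $q/r$ from there to $a$, so $0\le\eta\le1$.

The area of the core $C$, the complement of $\Omega$, is therefore at least the flux of $\eta\,\mathbf e_r$ out of it, with equality for the cylinder. The divergence theorem gives

$$G[\Omega]-G_0[\Lambda]\ge\int_{\Omega\setminus D,\,r<a}\Big(\frac{\varepsilon}{r^2}-\omega\Big)+\int_{C,\,r>a}\Big(\frac\sigma r+P-\frac\varepsilon{r^2}\Big)-\int_D\omega .$$

The first two integrands are nonnegative, which proves Eq. (5). In particular, $\Lambda$ minimizes $G_0$.

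We now put the dopant on the axis. Let $r_c$ be the unique root of $q(r)=-r^2/b$ in $(0,a)$, and let $z_c=(b^2-r_c^2)^{1/2}$. Our central result is that $\delta_X$ for the long line equals

$$\delta(P)=4\pi\sigma\min\{b^2,J\}-P|D|,\tag{6}$$

$$J=b(b-z_c)-\int_0^{z_c}q\big(\sqrt{b^2-z^2}\big)\,dz+\int_{r_c}^a\sqrt{r^2-q^2}\,dr .\tag{7}$$

The entry $b^2$ is admitted only if $b<a$, and describes a dopant floating inside the core. The entry $J$ is admitted only if $r_c<b$, and describes a dopant joined to the superfluid by a ⁴He diaphragm.

We first prove that every axially symmetric $\Omega\supset D$, whether a long line or a finite drop, satisfies

$$G[\Omega]-G_0[\Omega\cap\Lambda]\ge\delta(P).\tag{8}$$

Let $2h(r)$ be the total length that $\Omega$ cuts from a line parallel to the axis at distance $r$, and let $2h_D\le2h$ be the same length for $D$. By Steiner's inequality [10], the area of $\Omega$ in $r<a$ is at least $4\pi\int_{h>0}r\sqrt{1+h'^2}\,dr$, with jumps of $h$ included. Cutting at $r=a$ adds a wall of area at most $4\pi ah(a)$. The left side of Eq. (8) is thus at least

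$$4\pi\sigma Y-P|D\setminus\Lambda|-\varepsilon\int_{D\cap\Lambda}\frac{d^3x}{r^2},\tag{9}$$

where, with all integrals restricted to $0<r<a$,

$$Y=\int_{h>0}r\sqrt{1+h'^2}\,dr-ah(a)+\int(h-h_D)\,q'\,dr .$$

Choose $u=\min\{r/b,\,1,\,-q/r\}$, so that $|u|\le1$ and $u(a)=-1$. Using $\sqrt{1+h'^2}\ge\sqrt{1-u^2}-uh'$ and integrating by parts, we get

$$Y\ge\int_{h>0}r\sqrt{1-u^2}\,dr+\int(ru)'h_D\,dr+\int(h-h_D)(ru+q)'\,dr .\tag{10}$$

The last term is nonnegative, since $(ru+q)'$ vanishes where $u=-q/r$ and is positive elsewhere. There are three cases.

i) Suppose that $h>0$ throughout and $r_c<b$. Then $u=r/b$ below $r_c$ and $u=-q/r$ above it. If $b>a$, continue $ru=-q$ up to $r=b$. The second term of Eq. (10) and the two dopant terms of Eq. (9) together contribute $4\pi\sigma\int_0^b(ru)'h_D\,dr-P|D|$. Along the dopant surface, $r^2+z^2=b^2$, one has

$$\int_0^b(ru)'h_D\,dr=\int_0^b ru\,dz,\qquad\int_0^{r_c}r\sqrt{1-u^2}\,dr=\int_{z_c}^b\frac{z^2}{b}\,dz .$$

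Adding the terms gives $4\pi\sigma J-P|D|$.

ii) Suppose that $h>0$ throughout and $r_c\ge b$. Then $b<a$ and $u=r/b$ for $r\le b$, so the same two identities give $Y\ge b^2$.

iii) Suppose that $h$ vanishes at some $r_1<a$, which requires $b\le r_1$. The part of $\Omega$ inside $r_1$ contains $D$, so its area is at least $4\pi b^2$ and it contributes at least $b^2$ to $Y$. The part outside $r_1$ contributes a nonnegative amount, by the argument leading to Eq. (10). Again $Y\ge b^2$.

This proves Eq. (8). Since $\Lambda$ minimizes $G_0$, it follows that $\delta_X\ge\delta(P)$.

The bound is sharp. The entry $b^2$ is realized by $\Omega=\Lambda\cup D$. For the entry $J$, take $\Omega\supset\Lambda$ bounded by $z=\pm h(r)$, with

$$h=h_D\quad(r\le r_c),\qquad h'=\frac{q}{\sqrt{r^2-q^2}}\quad(r_c<r<a).$$

This profile stays above the dopant, because $u\le r/b$, and it makes every inequality above an equality. It diverges logarithmically as $r\to a$ and can be truncated at arbitrarily small cost. If it reaches zero at some $r_1<a$, its inner part falls under case iii), and hence $J-\int_{r_1}^a\sqrt{r^2-q^2}\,dr\ge b^2$. The minimum in Eq. (6) is then $b^2$, which is already realized. This completes the proof of Eq. (6).

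We next show that ³He always weakens the binding. Let $P'>P$, with corresponding $a'<a$ and $\Lambda'$. If $\Omega$ is a doped configuration at $P$, then $\Omega\cup\Lambda'$ is a doped one at $P'$, and $\Omega\cap\Lambda'$ is an undoped one at $P$. Their areas add up to at most $A(\Omega)+A(\Lambda')$, and their flow energies add up to exactly those of $\Omega$ and $\Lambda'$. Collecting the volume terms and using the minimality of $\Lambda$, we find

$$\delta(P')\le\delta(P)-(P'-P)\,\big|D\cap\{r<a'\}\big| .\tag{11}$$

Thus the continuous function $\delta(P)$ is strictly decreasing. The volume in Eq. (11) behaves as $2\pi b\varepsilon/P'$ at large $P'$, so $\delta\to-\infty$. Hence $\delta$ changes sign exactly once if $\delta(0)>0$, and never otherwise.

At saturation, in units of $a_0$, one has $q=1+\ln r$ and

$$J=b(b-z_c)-z_c\ln r_c-b\ln\frac{b+z_c}{r_c}+\int_{r_c}^1\sqrt{r^2-(1+\ln r)^2}\,dr .\tag{12}$$

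Write $r_c=b\sin\varphi$, so that $r_c\sin\varphi=-1-\ln r_c$. As $b$ grows from the value at which $r_c=b$, the angle $\varphi$ falls from $\pi/2$ to $0$, and

$$\frac{dJ}{db}=2r_c\tan\frac\varphi2+\ln\tan\frac\varphi2 .$$

Both terms increase with $\varphi$, because

$$\frac{d\ln r_c}{d\varphi}=-\frac{r_c\cos\varphi}{1+r_c\sin\varphi}>-1,\qquad\frac{d}{d\varphi}\ln\tan\frac\varphi2\ge1 .$$

So $J$ is concave in $b$. It starts positive and its slope tends to $-\infty$, so it has a single zero $\beta$. At $b=0.66$ one finds $r_c=0.3162$, and the four terms of Eq. (12) are $0.0532$, $0.6671$, $-0.9016$ and $0.1808$ [11]. Their sum is $-0.0005$ and the slope is $-1.2$. We conclude that ³He depins the dopant from the axis of a long line if and only if

$$b<\beta a_0,\qquad\beta\simeq0.66,\qquad\beta a_0\simeq5.5\ \text{Å}.\tag{13}$$

For Xe at saturation, $J=0.22a_0^2$ exceeds $b^2$, and $\delta(0)=4\pi\sigma b^2=+2.5$ K.

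Let us turn to finite drops. Write $V=N_4/\rho_4=4\pi R^3/3$, and let $e(V)$ be the minimum of $\sigma A(\Omega)+\varepsilon\int_\Omega r^{-2}$ over axially symmetric regions of volume $V$. Under a dilation by $t$, the two terms scale as $t^2$ and $t$. Therefore $e(V)/V^{2/3}$ decreases with $V$, while the vortex energy $\Delta(V)=e(V)-4\pi\sigma R^2$ increases. A sphere pierced by a cylindrical hole of radius $a_0$ gives the bound

$$\frac{e(V)}V\le P_R\equiv\frac{3\sigma\sqrt{R^2+a_0^2}}{R^3}\Big[R+a_0\,\mathrm{arsinh}\frac R{a_0}\Big].\tag{14}$$

We show below that the optimal region lies in a ball of radius $r_+=R+O(a_0\ln(R/a_0))$. Let $N_3^*$ be the number of ³He atoms for which the undoped drop has radius $r_++a_0$, so that $N_3^*=O(N_4^{2/3}\ln N_4)$. Then, for every $N_4$,

$$\delta_X(N_3)\ge\delta(P_R)\qquad\text{for all }N_3\ge N_3^*.\tag{15}$$

To prove this, take any doped configuration. Its volume is $|\Omega|=V'=V+|D|$, of which an amount $v$ lies in $r<a(P_R)$. Equation (8) with $P=P_R$ gives

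$$\sigma A(\Omega)+\varepsilon\int_{\Omega\setminus D}r^{-2}\ge e(V'-v)+P_Rv+\delta(P_R)\ge e(V')+\delta(P_R).$$

The last step uses $e(V'-v)\ge(1-v/V')\,e(V')$ and $e(V')/V'\le P_R$. For $N_3\ge N_3^*$ the outer surface is the same sphere in $E_V$ and $E_0$, while its area in $E_{X+V}$ is at least that in $E_X$. Hence $\delta_X\ge\delta(P_R)+\Delta(V')-\Delta(V)$, and Eq. (15) follows.

For $N_4\ge5600$ one has $R\ge4.75a_0$ and $P_R<0.96\,\sigma/a_0$. At $P=0.96\,\sigma/a_0$ the core radius is $a=5a_0/8$, so that for Xe $b=0.68a$ and $r_c=0.3957a$. The three terms of Eq. (7) give $J/a^2=0.0864-0.1906+0.1984$, while $P|D|/(4\pi\sigma a^2)=0.0629$. By Eqs. (11) and (15),

$$\delta_{\rm Xe}(N_3)>0.16\ \text{K}\qquad\text{for }N_4\ge5600,\ N_3\ge N_3^* .$$

We now establish the shape of the undoped drop, in units $\sigma=a_0=1$. The minimum $e(V)$ is attained by a smooth ring $|z|<h(r)$, $r_-<r<r_+$ [12]. With $g=h'/\sqrt{1+h'^2}$ and a volume multiplier $\lambda$, the Euler-Lagrange equation $(rg)'=1/r-\lambda r$ integrates to

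$$rg=r_-+\ln\frac r{r_-}-\frac\lambda2(r^2-r_-^2),\qquad g(r_\pm)=\mp1 .\tag{16}$$

Stationarity under dilations gives $3\lambda V=2A+\int_\Omega r^{-2}$, so $2/R\le\lambda\le P_R$. Since $rg$ is concave, it has a single zero $r_t$, at the top of the ring. Both $g/r$ and the curvature $\kappa=-g'=\lambda+g/r-1/r^2$ have the form $c_1+(c_2+\ln r)/r^2$, which has no interior minimum.

The radius of the hole obeys

$$a(\lambda)\le r_-<1 .\tag{17}$$

The lower bound is the condition $g'(r_-)\le0$. If $r_-\ge1$, then $\kappa(r_-)\ge\lambda>\kappa(r_t)$, so $\kappa-\kappa(r_t)$ has the sign of $h'$ everywhere. This is impossible, because $\int h'\,dr=0$ and $\int h'\kappa\,dr=\big[\sqrt{1-g^2}\,\big]_{r_-}^{r_+}=0$.

Similarly, $g/r$ is smallest at $r_+$, so $g\ge-r/r_+$. Integrating inward gives $h\le(r_+^2-r^2)^{1/2}$. The ring therefore lies in the ball of radius $r_+$, and $r_+\ge R$. Equation (16) at $r_+$, together with $\lambda\ge2/R$, then gives $r_+\le R+r_-+\ln(r_+/r_-)$, as claimed.

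These facts also determine the limit of large drops. As $R\to\infty$, one has $\lambda\to0$, $r_-\to1$, and $r_t^2\ge2r_-/\lambda\to\infty$. By continuous dependence on the initial data, the inner wall tends to the cylinder $r=1$ on every bounded range of $z$. A truncated optimal profile for $P=0$ can thus be inserted in the hole with a vanishing error in energy. The bounded change of volume is compensated by first dilating the ring, at a cost $O(e/V)\to0$. This gives $\limsup\delta_X\le\delta(0)$, and with Eq. (15),

$$\lim_{N_4\to\infty}\delta_X(N_3)=\delta(0),\qquad\text{uniformly for }N_3\ge N_3^*.\tag{18}$$

For $N_3=0$, Eq. (1) describes a hollow core [13] with the single tension $\sigma+\sigma_3$. The same proof gives Eq. (18) with $\sigma$ replaced by $\sigma+\sigma_3$, which yields $-11$ K for Xe. Consequently, in all sufficiently large drops,

$$\delta_X(0)<0<\delta_X(N_3\ge N_3^*)\qquad\text{if}\qquad\frac{\beta\varepsilon}{\sigma+\sigma_3}<b<\frac{\beta\varepsilon}{\sigma}.\tag{19}$$

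This window extends from about 0.7 Å to about 5.5 Å.

The dopant is nevertheless never completely released by a long line. Let $B$ be its binding energy, maximized over all positions and all shapes of the core. Then, for every $b$ and $P\ge0$,

$$\frac{\varepsilon|D|}{(a+b)^2}\le B\le e^{a/a_0}\,\frac{\varepsilon|D|}{a^2}.\tag{20}$$

The upper bound follows from Eq. (5). For the lower one, place the dopant in the superfluid, tangent to the unperturbed core. The gain is $\varepsilon\int_Dr^{-2}$, and since $r^{-2}$ is subharmonic, its mean over $D$ exceeds its value at the center. Relaxing the Feynman-Onsager flow can only lower this trial energy.

Whenever $\delta(P)\ge0$, the lowest states therefore break axial symmetry. For Xe at saturation, $0.17\ \text{K}<B<0.96\ \text{K}$. This is more than ten times smaller than the binding to the hollow core in the same model.

Finally, the real interface has a width comparable to $a_0$, and the first solvation shell takes part in the vortex flow. Both effects can be included in a lower bound. Let $D$ now contain this shell, whose ⁴He atoms occupy a fixed radial orbital of density $n(|\mathbf x|)$. The vortex gives them angular momentum $\ell\ge1$, which costs at least $T=(\hbar^2/m_4)\int_Dn/|\mathbf x|^2\,d^3x$.

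Outside $D$, write the ⁴He density as $\rho_4\psi^2$, with $0\le\psi\le1$ and $\psi=1$ on the surface of $D$. We allow any local grand-potential density of the form

$$\varepsilon|\nabla\psi|^2+\varepsilon\psi^2/r^2+w(\psi),\qquad0=w(1)\le w(\psi)\le w_m .$$

Drop $(\partial_z\psi)^2$ and compare each plane $z=\text{const}$ with the straight vortex. Planes with $|z|>b$ have a nonnegative excess.

For $|z|<b$, put $s=(b^2-z^2)^{1/2}$, $s_1=\pi b/2$, $\tau=\ln(s_1/s)$ and $m=\psi(s_1,z)$. Minimizing the kinetic energy of the annulus $s<r<s_1$ shows that it is at least $2\pi\varepsilon[(1+m^2)\cosh\tau-2m]/\sinh\tau$. Replacing $\psi$ by $mr/s_1$ in the disk $r<s_1$ produces an undoped profile, and that disk then costs at most $2\pi\varepsilon m^2+\pi s_1^2w_m$.

The difference between these two expressions is smallest at $m=1$. The excess of the plane is therefore at least $2\pi\varepsilon(s_1-3s)/(s_1+s)-\pi s_1^2w_m$. This is convex in $s$, whose mean over $z$ is $\pi b/4$, so

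$$\delta_X\ge T-\frac{4\pi}3\varepsilon b-\frac{\pi^3}2w_mb^3 .\tag{21}$$

At saturation, the standard form $w\propto\psi^2(1-\psi^2)^2$ with tension $\sigma$ has $w_m=16\sigma^2/(27\varepsilon)$. For $b=6$ Å the negative terms add up to 7.2 K. A shell filling the range from 3.5 to 6 Å at just the bulk density already gives $T=8.3$ K. The axial complex is thus unbound in this model too.

In conclusion, the robustness of the dopant+vortex complex against ³He has a limit, given in the capillary model by Eqs. (6), (13) and (15). These results are exact for the models stated, but they are not a calculation with the finite-range functional of Ref. [4]. Equation (1) omits Andreev states and the solubility of ³He, and it overestimates the binding in pure ⁴He [3] by about a factor of two, so its numbers are only semiquantitative. There is no conflict with Ref. [4], whose drops are smaller and poorer in ³He than those for which we obtain depinning. In large ³He-rich drops, the model predicts that single Xe atoms are held only weakly and off the axis, while clusters above the critical size remain pinned.

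---

[1] J. P. Toennies and A. F. Vilesov, Angew. Chem. Int. Ed. **43**, 2622 (2004); F. Ancilotto *et al.*, Int. Rev. Phys. Chem. **36**, 621 (2017).

[2] L. F. Gomez *et al.*, Science **345**, 906 (2014).

[3] F. Dalfovo, R. Mayol, M. Pi, and M. Barranco, Phys. Rev. Lett. **85**, 1028 (2000).

[4] R. Mayol, M. Pi, M. Barranco, and F. Dalfovo, Phys. Rev. Lett. **87**, 145301 (2001).

[5] D. M. Jezek, M. Guilleumas, M. Pi, and M. Barranco, Phys. Rev. B **55**, 11092 (1997).

[6] M. Pi, F. Ancilotto, J. M. Escartín, R. Mayol, and M. Barranco, arXiv:2003.03306 (2020).

[7] R. M. Ostermeier, E. J. Yarmchuk, and W. I. Glaberson, Phys. Rev. Lett. **35**, 957 (1975); G. A. Williams and R. E. Packard, J. Low Temp. Phys. **33**, 459 (1978).

[8] P. E. Parks and R. J. Donnelly, Phys. Rev. Lett. **16**, 45 (1966); R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge Univ. Press, 1991).

[9] This description of the undoped, ³He-filled core, including the radius $a_0$, is known; see S. N. Burmistrov and L. B. Dubovskii, arXiv:1803.07869 (2018), and references therein.

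[10] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge Univ. Press, 2012). We use the standard facts that Steiner symmetrization does not increase area, that $A(S\cup S')+A(S\cap S')\le A(S)+A(S')$, and the compactness and regularity theorems for sets of finite perimeter.

[11] Only the last integral in Eq. (7) is not elementary. We evaluated it by hand with Simpson's rule, using six to eight intervals.

[12] After Steiner symmetrization, a minimizing sequence loses no volume at infinity: $h(r)\le A/(4\pi r)$, the volume in $r>s$ is at most $A^2/(4\pi s)$, and the flow energy controls the volume near the axis. A minimizer therefore exists. It is connected, because $e/V^{2/3}$ is nonincreasing. It also avoids the axis: for $P>e(V)/V$, the proof of Eq. (8) without a dopant gives $e(V)\ge e(V)+[P-e(V)/V]\,v$, so the volume $v$ in $r<a(P)$ vanishes. Away from the axis the problem is planar with smooth weights, so the boundary is smooth.

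[13] Hollow-core vortices in pure drops were studied by G. H. Bauer, R. J. Donnelly, and W. F. Vinen, J. Low Temp. Phys. **98**, 47 (1995).
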